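\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Recurrence rates for flows: a short proof]
{A short proof of the recurrence rate formulas for flows and their observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousseau proved that, for an Anosov flow and an equilibrium state of a H\"older
potential, the recurrence rates are almost everywhere equal to the local
dimensions minus one. He deduced this from an upper and a lower bound on the
recurrence rates of an observation of a flow. We prove each bound by a direct
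Borel--Cantelli argument which uses no doubling property of the measures. We
then recover the formulas for Anosov flows and for the projection of the
geodesic flow on the manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e recurrence}
By Poincar\'e's theorem, a typical orbit of a measure preserving system comes
back to every neighbourhood of its starting point. Boshernitzan \cite{Bos}
estimated how fast this happens, both for the system and for an observation of
it, that is, for the image of the orbit under a map. Barreira and Saussol
\cite{BS01} compared the growth exponent of the return time to a small ball with
the local dimension of the measure. Saussol \cite{Sau} showed that the two agree
for rapidly mixing Lipschitz maps of positive entropy, and Rousseau and Saussol
\cite{RS} treated observations. Rousseau \cite{Rou} obtained the corresponding
theorems for flows. The purpose of this note is to prove his theorems more simply.

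In \cite{Sau,RS,Rou} the lower bound is reached in two stages. Returns before a
time $r^{-a}$ are excluded first, and a separate estimate excludes returns
between $r^{-a}$ and the expected time. For interval maps there is a more direct
route. Kirsebom, Kunde and Persson \cite[Theorem~C]{KKP} attach to each time $n$
a ball of prescribed measure, summable in $n$, and Persson
\cite[Proposition~2]{Per} deduces the lower bound from their result. This uses
decay of correlations for $L^1$ against $BV$. The versions for Lipschitz
functions \cite{Spo,PS} assume that thin annuli have small measure, which is not
among the hypotheses of \cite{Rou}. We follow the direct route, and show that it
works for observations of flows without any such assumption.

\subsection{The principal results}
Let $\Psi$ be a $C^1$ flow on a compact Riemannian manifold $M$, preserving a
probability measure $\nu$. Balls are open.

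\begin{definition}
For $x\in M$, the escape time and the return time are
\[
\eta_r(x)=\inf\{t>0:\Psi_tx\notin B(x,r)\},\qquad
\tau^\Psi_r(x)=\inf\{t>\eta_r(x):\Psi_tx\in B(x,r)\}.
\]
The \emph{recurrence rates} $\underline R^\Psi(x)$ and $\overline R^\Psi(x)$ are
the lower and upper limits of $\log\tau_r^\Psi(x)/(-\log r)$ as $r\to0$. The
\emph{local dimensions} $\underline d_m(z)$ and $\overline d_m(z)$ of a measure
$m$ are the lower and upper limits of $\log m(B(z,r))/\log r$.
\end{definition}

The next three statements are Theorems 1.2--1.4 of \cite{Rou}. (Our references
to that paper follow the numbering of its arXiv version.)

\begin{theorem}\label{th:general}
For $\nu$-almost every $x$ which is not a fixed point,
\[
\underline R^\Psi(x)\le\underline d_\nu(x)-1\qquad\text{and}\qquad
\overline R^\Psi(x)\le\overline d_\nu(x)-1.
\]
\end{theorem}

\begin{theorem}\label{th:anosov}
If $\Psi$ is Anosov and $\nu$ is an equilibrium state of a H\"older potential,
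then for $\nu$-almost every $x$,
\[
\underline R^\Psi(x)=\underline d_\nu(x)-1\qquad\text{and}\qquad
\overline R^\Psi(x)=\overline d_\nu(x)-1.
\]
\end{theorem}

For the geodesic flow $\Psi$ on $T^1M$, let $\Pi(p,v)=p$. Define
$\underline R^{\Psi,\Pi}$ and $\overline R^{\Psi,\Pi}$ as above, from the return
time $\inf\{t>r:\Pi\Psi_t(p,v)\in B(p,r)\}$. Call $(p,v)$ \emph{multiple} if
$\Pi\Psi_t(p,v)=p$ for some $t>0$.

\begin{theorem}\label{th:geodesic}
Let $\nu$ be a probability measure invariant under the geodesic flow. For
$\nu$-almost every $(p,v)$,
\[
\underline R^{\Psi,\Pi}(p,v)\le\underline d_{\Pi_*\nu}(p)-1\qquad\text{and}\qquad
\overline R^{\Psi,\Pi}(p,v)\le\overline d_{\Pi_*\nu}(p)-1.
\]
If the curvature is strictly negative and $\nu$ is an equilibrium state of a
H\"older potential, both are equalities at almost every non-multiple $(p,v)$
with $\underline d_{\Pi_*\nu}(p)>1$.
\end{theorem}

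As in \cite{Rou}, these results come from two general bounds for observations,
Theorems \ref{th:upper} and \ref{th:lower} below (Theorems 2.4 and 3.4 there).
The proof is simplified in three places.

\begin{enumerate}
\item For the upper bound we treat all waiting times at once, using only the
disjointness of preimages which underlies Poincar\'e's theorem. Ka\v c's lemma,
weak diametric regularity and the axioms for an escape function are not needed.
\item For the lower bound, one estimate (Lemma~\ref{lem:key}) replaces Lemmas
7.1--7.3 of \cite{Rou}, together with their sets of good points and their cover
of the suspension by flow boxes. We average over the height of the starting
point, so that only the space of observed values has to be covered. We also
place the cutoff function inside the target ball, so that neither a larger ball
nor an annulus has to be estimated.
\item For Anosov flows, the lower bound requires a positive dimension transverse
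to the flow. We obtain it by counting cylinders (Lemma~\ref{lem:positive}). This
replaces the cross-sections, the partition with thin boundary and the entropy
estimate of \cite[Lemma~3.7]{Rou}.
\end{enumerate}

The two general bounds rely only on the Borel--Cantelli lemma and Birkhoff's
theorem. The applications also use, as \cite{Rou} does, the classical symbolic
description of Anosov flows and their equilibrium states.

Section~\ref{sec:obs} states the upper bound and Section~\ref{sec:susp} the lower
bound, each with its consequences. Section~\ref{sec:geo} concerns the geodesic
flow. The two bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Return times for observations of flows}\label{sec:obs}

In this section $\Psi$ is any measurable flow preserving a probability measure
$\nu$ on a space $M$. An \emph{observation} is a measurable map $f:M\to Z$, where
$Z$ is a connected Riemannian manifold of dimension $N$, for instance $\R^N$. We
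write $m=f_*\nu$.

\begin{definition}
For $r>0$ and $\rho>0$, let
\[
\tau(x,r,\rho)=\inf\{t>\rho:f(\Psi_tx)\in B(f(x),r)\}.
\]
Given positive waiting times $\rho=(\rho_r)_{r>0}$, let
$\underline R^{\Psi,f}_\rho(x)$ and $\overline R^{\Psi,f}_\rho(x)$ be the lower
and upper limits of $\log\tau(x,r,\rho_r)/(-\log r)$ as $r\to0$. For a constant
waiting time $\rho_r=p$ these rates are nondecreasing in $p$. Their limits as
$p\to\infty$ are the \emph{non-instantaneous rates}
$\underline R^{\Psi,f}_\star(x)$ and $\overline R^{\Psi,f}_\star(x)$.
\end{definition}

\begin{theorem}\label{th:upper}
For $\nu$-almost every $x$ and every choice of positive waiting times
$(\rho_r)$,
\begin{align*}
\underline R^{\Psi,f}_\rho(x)&\le\liminf_{r\to0}
\left(\frac{\log m(B(f(x),r))}{\log r}-\frac{\log\rho_r}{\log r}\right),\\
\overline R^{\Psi,f}_\rho(x)&\le\limsup_{r\to0}
\left(\frac{\log m(B(f(x),r))}{\log r}-\frac{\log\rho_r}{\log r}\right).
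\end{align*}
\end{theorem}

The exceptional set does not depend on $(\rho_r)$, so the waiting times may
depend on $x$ in any way. Theorem~2.4 of \cite{Rou} is the case where they are
the values at $f(x)$ of an escape function.

Suppose now that $M$ is a manifold and that $\Psi$ and $f$ are $C^1$. Call $x$
\emph{regular} if the curve $t\mapsto f(\Psi_tx)$ has nonzero velocity at $t=0$,
and \emph{multiple} if $f(\Psi_tx)=f(x)$ for some $t>0$. We write
$\underline R^{\Psi,f}(x)$ and $\overline R^{\Psi,f}(x)$ for the rates obtained
when the waiting time is the escape time
$\eta_r=\inf\{t>0:f(\Psi_tx)\notin B(f(x),r)\}$.

\begin{corollary}\label{cor:upper}
For almost every regular point $x$,
\[
\underline R^{\Psi,f}(x)\le\underline d_m(f(x))-1\qquad\text{and}\qquad
\overline R^{\Psi,f}(x)\le\overline d_m(f(x))-1.
\]
At a regular point which is not multiple, these two rates coincide with the
non-instantaneous ones.
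\end{corollary}

\begin{proof}
Let $\Delta(t)=d(f(x),f(\Psi_tx))$, and let $v>0$ be the speed of the curve at
$t=0$. In normal coordinates at $f(x)$ one sees that $\Delta'(t)\to v$ as
$t\downarrow0$. Hence $\Delta$ is increasing on some interval $[0,t_0]$, and
$\eta_r\sim r/v$. Theorem~\ref{th:upper} with $\rho_r=\eta_r$ gives the
inequalities.

If $x$ is not multiple and $p>t_0$, then $\Delta$ has a positive minimum on
$[t_0,p]$. For small $r$ we thus have $\Delta\ge r$ on $[\eta_r,p]$, and so
$\tau(x,r,\eta_r)=\tau(x,r,p)$.
\end{proof}

For $f=\id$, the regular points are those which are not fixed. This proves
Theorem~\ref{th:general}.

\section{Return times via suspension flows}\label{sec:susp}

Let $T$ preserve a Borel probability measure $\mu$ on a metric space $X$, and let
$\phi:X\to(0,\infty)$ be integrable. Write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ T^j$.
The suspension flow $\Phi$ on $Y=\{(u,t):0\le t<\phi(u)\}$ increases $t$ at unit
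speed, with $(u,\phi(u))$ identified with $(Tu,0)$. It preserves the normalized
restriction $\nu_\mu$ of $\mu\otimes\Leb$ to $Y$. We assume that $(\Psi,\nu)$ is
metrically isomorphic to $(\Phi,\nu_\mu)$ through a map $g:Y\to M$, with
$g\circ\Phi_t=\Psi_t\circ g$.

Each $u\in X$ determines an arc of orbit $\Gamma(u)=\{g(u,t):0\le t<\phi(u)\}$.
For $z\in Z$ and $r\ge0$, put
\[
D(z,u)=d\bigl(z,f(\Gamma(u))\bigr),\qquad c(z,r)=\mu\{u\in X:D(z,u)<r\}.
\]
Thus $c(z,r)$ is the measure of the projection on $X$ of $(f\circ g)^{-1}B(z,r)$.

\begin{definition}
The \emph{projection dimensions} $\underline d^{f,g}_\mu(x)$ and
$\overline d^{f,g}_\mu(x)$ are the lower and upper limits of
$\log c(f(x),r)/\log r$ as $r\to0$.
\end{definition}

\begin{definition}
The system $(X,T,\mu)$ has \emph{super-polynomial decay of correlations} if there
is a sequence $\theta_n$, with $n^k\theta_n\to0$ for every $k$, such that
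\[
\left|\int w\cdot h\circ T^n\,d\mu-\int w\,d\mu\int h\,d\mu\right|
\le\|w\|\,\|h\|\,\theta_n
\]
for all bounded Lipschitz functions $w$ and $h$. Here $\|\cdot\|$ is the sum of
the supremum norm and the Lipschitz constant.
\end{definition}

The only regularity we require concerns the map
\[
F:X\times[0,1)\to Z,\qquad F(u,s)=f\bigl(g(u,s\phi(u))\bigr).
\]

\begin{theorem}\label{th:lower}
Suppose that $(X,T,\mu)$ has super-polynomial decay of correlations, that $F$
takes its values in a compact set, and that for some $L$
\begin{equation}\label{eq:lip}
d(F(u,s),F(v,s))\le L\,d(u,v)\qquad\text{for all }u,v\in X,\ s\in[0,1).
\end{equation}
Then, for $\nu$-almost every $x$ with $\underline d^{f,g}_\mu(x)>0$,
\[
\underline R^{\Psi,f}_\star(x)\ge\underline d^{f,g}_\mu(x)\qquad\text{and}\qquad
\overline R^{\Psi,f}_\star(x)\ge\overline d^{f,g}_\mu(x).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem~3.4]{Rou}, $M$ is compact and $f$ and $g$ are Lipschitz, where
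$Y$ carries the Bowen--Walters distance. We understand this distance in its usual
setting, with $X$ compact and $T$ and $\phi$ Lipschitz. That setting is implicit
in \cite[Section~7]{Rou}, which uses the compactness of $X$ and the comparison of
distances in \cite[Proposition~17]{BS00}. By the definition of the distance, the
horizontal segment from $(u,s\phi(u))$ to $(v,s\phi(v))$ has length
$(1-s)d(u,v)+s\,d(Tu,Tv)$. So \eqref{eq:lip} holds in that setting, as does the
condition $\inf\phi>0$ in the next statement.
\end{remark}

For $f=\id$, the following corollary gives \cite[Corollary~3.6]{Rou}.

\begin{corollary}\label{cor:equal}
In addition to the hypotheses of Theorem~\ref{th:lower}, suppose that $M$ is a
compact manifold, that $\Psi$ and $f$ are $C^1$, and that $\inf\phi>0$. Then
\[
\underline R^{\Psi,f}(x)=\underline d_m(f(x))-1\qquad\text{and}\qquad
\overline R^{\Psi,f}(x)=\overline d_m(f(x))-1
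\]
for almost every regular, non-multiple $x$ with $\underline d^{f,g}_\mu(x)>0$.
The last condition holds whenever $\underline d_m(f(x))>1$.
\end{corollary}

\begin{proof}
Let $V$ bound the speed of all the curves $t\mapsto f(\Psi_tx)$, and let
$r\le\inf\phi$. If $D(z,u)<r$, then $f(g(u,t))\in B(z,(1+V)r)$ for all $t$ in a
subinterval of $[0,\phi(u))$ of length $r$. Integrating over $u$ gives
\[
r\,c(z,r)\le m\bigl(B(z,(1+V)r)\bigr)\int\phi\,d\mu .
\]
This yields, at every $x$, the first inequality in the chain
\[
\underline d_m(f(x))-1\le\underline d^{f,g}_\mu(x)\le\underline R^{\Psi,f}_\star(x)
=\underline R^{\Psi,f}(x)\le\underline d_m(f(x))-1 .
\]
The rest of the chain is Theorem~\ref{th:lower} and Corollary~\ref{cor:upper}.
The same chain holds for the upper limits.
\end{proof}

We turn to Anosov flows, and recall the classical facts that we use.

\begin{itemize}
\item[(A)] The nonwandering set of an Anosov flow is a finite disjoint union of
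compact basic sets \cite{Sma}. An equilibrium state is therefore a convex
combination of equilibrium states of the restrictions to these sets.
\item[(B)] Let $\Lambda$ be a basic set which is not a single closed orbit, and
let $\nu$ be the equilibrium state of a H\"older potential on $\Lambda$. Then
$(\Psi,\nu)$ is isomorphic to a suspension through a continuous surjection
$g:Y\to\Lambda$, where $(X,T)$ is a topologically mixing two-sided subshift of
finite type, $\phi$ and $u\mapsto g(u,0)$ are H\"older, and $\mu$ is the Gibbs
measure of a H\"older potential (\cite{Bow73}, \cite[Sections 2 and 3]{BR}).
\item[(C)] Such a Gibbs measure has exponential decay of correlations for
H\"older functions \cite[Chapter~1]{Bow75}. Call \emph{$n$-cylinder} a nonempty
subset of $X$ obtained by fixing the coordinates $0,\dots,n-1$. By the Gibbs
inequalities, for each $\ell$ there is $\beta\in(0,1)$ such that
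$\mu(Q')\ge\beta\mu(Q)$ whenever $Q'$ is an $(n+\ell)$-cylinder contained in an
$n$-cylinder $Q$.
\end{itemize}

In (B), give $X$ the metric $d(u,v)=\vartheta^{\min\{|j|:u_j\ne v_j\}}$, with
$\vartheta<1$ so close to $1$ that $\phi$ and $g(\cdot,0)$ are Lipschitz. Since
$F(u,s)=f(\Psi_{s\phi(u)}g(u,0))$, the hypotheses of Corollary~\ref{cor:equal}
then hold for every $C^1$ observation. It remains to check that the projection
dimension is positive for $f=\id$. We do this by the usual count for porous sets.

\begin{lemma}\label{lem:positive}
In the situation of \textup{(B)}, $\underline d^{\id,g}_\mu(x)>0$ for every
$x\in M$.
\end{lemma}

\begin{proof}
Periodic sequences are dense in $X$, and $\Lambda$ is not a closed orbit. So two
periodic sequences $v^1,v^2$ code distinct closed orbits $O_1,O_2$. Let
$4\eps=d(O_1,O_2)$, and let $U_i$ be the $\eps$-neighbourhood of $O_i$.

Let $Q$ be an $n$-cylinder, $n\ge1$. Since $T$ is mixing, we can continue the word
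defining $Q$ by a connecting word of fixed length and then by the symbols of
$v^i$. Stopping at length $n+\ell$ gives an $(n+\ell)$-cylinder $Q_i\subset Q$.
By \eqref{eq:lip} there is an integer $q$, independent of $n$, $Q$ and $\ell$,
such that
\begin{equation}\label{eq:near}
\Gamma(T^ju)\subset U_i\qquad\text{for }u\in Q_i\text{ and }n+q\le j<n+\ell-q .
\end{equation}
Since $\phi$ is H\"older, the oscillation of $S_{n+q}\phi$ on $Q$ is at most a
constant $b$ independent of $n$ and $Q$. Fix $\ell$ with
$(\ell-2q)\min\phi\ge b+\max\phi$, and let $t_Q=\max_QS_{n+q}\phi$. For $u\in Q$
and $0\le t<\phi(u)$ we have
\[
S_{n+q}\phi(u)\le t_Q+t<S_{n+\ell-q}\phi(u).
\]
Hence \eqref{eq:near} gives $\Psi_{t_Q}\Gamma(u)\subset U_i$ for all $u\in Q_i$.

As $t_Q\le(n+q)\max\phi$, the map $\Psi_{t_Q}$ is $\lambda^n$-Lipschitz for some
constant $\lambda>1$. If $r\le\eps\lambda^{-n}$, then $\Psi_{t_Q}B(x,r)$ cannot
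meet both $U_1$ and $U_2$. So the set $E=\{u:\Gamma(u)\cap B(x,r)\ne\emptyset\}$
misses $Q_1$ or $Q_2$. Let $E_n$ be the union of the $n$-cylinders which meet
$E$. By (C),
\[
\mu(E_{n+\ell})\le(1-\beta)\mu(E_n)\qquad\text{whenever }r\le\eps\lambda^{-n}.
\]
Taking $n=\ell,2\ell,\dots,k\ell$, we get $c(x,r)=\mu(E)\le(1-\beta)^k$ for
$r\le\eps\lambda^{-k\ell}$. Therefore
$\underline d^{\id,g}_\mu(x)\ge|\log(1-\beta)|/(\ell\log\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:anosov}]
The basic sets are at positive distance from each other, so by (A) we may assume
that $\nu$ is carried by one of them. If it is a closed orbit, the local
dimensions are $1$ and the recurrence rates are $0$. Otherwise we are in the
situation of (B). Lemma~\ref{lem:positive} and Theorem~\ref{th:lower} give
$\underline R^{\Psi,\id}_\star>0$ almost everywhere. This rate vanishes at
periodic points, so almost every point is non-periodic, hence regular and
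non-multiple for $f=\id$. Corollary~\ref{cor:equal} now applies.
\end{proof}

\section{The geodesic flow and its projection}\label{sec:geo}

\begin{proof}[Proof of Theorem~\ref{th:geodesic}]
Take the smooth observation $f=\Pi:T^1M\to M$. Geodesics have unit speed and are
locally minimizing, so every point is regular and $\eta_r=r$ for small $r$. The
inequalities are thus Corollary~\ref{cor:upper}. In strictly negative curvature
the geodesic flow is a transitive Anosov flow \cite{Ano}, so (B) holds with
$\Lambda=T^1M$. The equalities are then Corollary~\ref{cor:equal}.
\end{proof}

\section{Upper bound for the recurrence rates}\label{sec:upper}

As in \cite{BS01,RS}, both proofs use separated sets. Let $W\subset Z$ be compact,
and call \emph{$\delta$-net} a maximal $\delta$-separated subset $\{z_i\}$ of $W$.
The balls $B(z_i,\delta)$ cover $W$ and the balls $B(z_i,\delta/2)$ are disjoint.
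Comparing volumes gives a constant $C=C(W)$ such that, for all small $\delta$,
\begin{equation}\label{eq:net}
\#\{z_i\}\le C\delta^{-N}\qquad\text{and}\qquad
\sum_i\mathbf 1_{B(z_i,5\delta)}\le C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
If a map $S$ preserves $\nu$, if $A$ is measurable and if $H>0$, then
\begin{equation}\label{eq:poincare}
\nu\{x\in A:S^nx\notin A\text{ for all integers }1\le n\le H\}\le1/H .
\end{equation}
Indeed, the preimages of this set under $S^n$, $0\le n\le H$, are disjoint. This
is the classical argument, used in the same way in \cite{Bos}.

It suffices to treat $x\in f^{-1}W$ for a fixed compact set $W$. For a large
integer $k$, let $\delta=2^{-k}$ and choose a $\delta$-net $\{z_i\}$. For
$j\in\Z$, let $E_{k,j}$ be the union over $i$ of the sets in \eqref{eq:poincare}
given by
\[
S=\Psi_{2^j},\qquad A_i=f^{-1}B(z_i,\delta),\qquad
H_i=\frac{(k+|j|)^3}{m(B(z_i,5\delta))}.
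\]
Let $E'_k$ be the union of those $A_i$ whose measure is less than $\delta^{N+1}$.
By \eqref{eq:net} and \eqref{eq:poincare},
\[
\nu(E_{k,j})\le C(k+|j|)^{-3}\qquad\text{and}\qquad\nu(E'_k)\le C2^{-k}.
\]
The first bound is summable over $(k,j)$ and the second over $k$. By the
Borel--Cantelli lemma, almost every $x\in f^{-1}W$ lies outside $E'_k$ and outside
all the $E_{k,j}$, $j\in\Z$, once $k$ is large. Fix such an $x$.

Given a small $r$ and any $\rho>0$, choose $k$, $j$ and $i$ with
$2\delta\le r<4\delta$, $\rho<2^j\le2\rho$ and $x\in A_i$. Then
\[
B(z_i,\delta)\subset B(f(x),r)\subset B(z_i,5\delta).
\]
Since $x\notin E'_k$, we have $m(B(f(x),r))\ge(r/4)^{N+1}$. Since
$x\notin E_{k,j}$, the orbit of $x$ is in $A_i$ at some time $n2^j$ with
$1\le n\le H_i$. As $k+|j|\le2(|\log r|+|\log\rho|)$ for small $r$, it follows that
\begin{equation}\label{eq:uniform}
\tau(x,r,\rho)\le\frac{16\,\rho\,(|\log r|+|\log\rho|)^3}{m(B(f(x),r))}.
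\end{equation}

Now put $a_r=\log m(B(f(x),r))/\log r$ and $b_r=\log\rho_r/\log r$. Taking
logarithms in \eqref{eq:uniform} with $\rho=\rho_r$ gives, as $r\to0$,
\[
\frac{\log\tau(x,r,\rho_r)}{-\log r}\le a_r-b_r+o(1+|b_r|).
\]
We saw that $a_r$ is bounded, so the error is $o(1+|a_r-b_r|)$. Such an error
changes neither the lower nor the upper limit of $a_r-b_r$, finite or not.
\end{proof}

\section{Lower bound for the recurrence rates}\label{sec:lower}

We work under the hypotheses of Theorem~\ref{th:lower}. Since
$D(z,u)=\inf_sd(z,F(u,s))$, the function $D$ is $1$-Lipschitz in $z$ and, by
\eqref{eq:lip}, $L$-Lipschitz in $u$. The function $c(z,\cdot)$ is nondecreasing
and left continuous.

The next lemma says that a ball which is centred at the initial observed value,
and reaches slightly beyond the nearest point of the $n$th arc, cannot have
projected measure much smaller than $1/n$. The radii of prescribed measure in its
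proof come from \cite{KKP}, and the Lipschitz cutoffs from \cite{Sau,RS,Rou}.

\begin{lemma}\label{lem:key}
Let $K\ge1$ be an integer. For $\mu\otimes\Leb$-almost every
$(u,s)\in X\times[0,1)$, the point $z=F(u,s)$ satisfies
\begin{equation}\label{eq:key}
c\bigl(z,\,D(z,T^nu)+3n^{-K}\bigr)>n^{-1-1/K}
\end{equation}
for all large $n$.
\end{lemma}

\begin{proof}
Fix a large $n$, and put $\delta=n^{-K}$ and $\alpha=n^{-1-1/K}$. Let $\{z_i\}$ be
a $\delta$-net of a compact set containing the range of $F$. Let $r_i$ be the
largest $r\ge0$ with $c(z_i,r)\le\alpha$; it exists by left continuity, because
$\alpha<1$. With $\chi(t)=\min\{1,\max\{0,t\}\}$, define
\[
h_i(u)=\chi\left(\frac{r_i-D(z_i,u)}{\delta}\right),\qquad
w_i(u)=\int_0^1\chi\left(2-\frac{d(z_i,F(u,s))}{\delta}\right)ds .
\]
These functions take values in $[0,1]$ and are $L/\delta$-Lipschitz. The function
$h_i$ vanishes unless $D(z_i,u)<r_i$, so $\int h_i\,d\mu\le\alpha$. By
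\eqref{eq:net}, $\sum_iw_i\le C$.

Suppose that \eqref{eq:key} fails at $(u,s)$, and choose $i$ with
$d(z,z_i)<\delta$. The functions $D(z,\cdot)$ and $D(z_i,\cdot)$ differ by less
than $\delta$, so
\[
c\bigl(z_i,\,D(z_i,T^nu)+\delta\bigr)\le c\bigl(z,\,D(z,T^nu)+3\delta\bigr)\le\alpha .
\]
Hence $D(z_i,T^nu)+\delta\le r_i$, which means that $h_i(T^nu)=1$. The integrand
defining $w_i(u)$ also equals $1$ at $s$. The set where \eqref{eq:key} fails
therefore has measure at most
\begin{align*}
\sum_i\int w_i\cdot h_i\circ T^n\,d\mu
&\le\sum_i\left(\alpha\int w_i\,d\mu+(1+L/\delta)^2\theta_n\right)\\
&\le Cn^{-1-1/K}+Cn^{KN}(1+Ln^K)^2\theta_n .
\end{align*}
This is summable in $n$, and the Borel--Cantelli lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In the coordinates $(u,s)\mapsto(u,s\phi(u))$, the measure $\nu_\mu$ has density
$\phi(u)/\int\phi\,d\mu$ with respect to $\mu\otimes\Leb$. So $\nu$-almost every
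$x$ has the form $g(u,s\phi(u))$, where $(u,s)$ satisfies the conclusion of
Lemma~\ref{lem:key} for every $K$ and where, by Birkhoff's theorem, $S_n\phi(u)/n$
has a finite positive limit. Fix such an $x$ with $\underline d^{f,g}_\mu(x)>0$.
Write $z=f(x)$ and $D_n=D(z,T^nu)$.

Take any $K$ with $K\underline d^{f,g}_\mu(x)>2$. For large $n$ we have
$c(z,4n^{-K})\le n^{-2}$, so \eqref{eq:key} forces $D_n>n^{-K}$. Putting this back
into \eqref{eq:key} gives
\begin{equation}\label{eq:clean}
c(z,4D_n)>n^{-1-1/K}\qquad\text{for all large }n .
\end{equation}

For $t>0$, define $n=n(t)$ by $S_n\phi(u)\le s\phi(u)+t<S_{n+1}\phi(u)$. Then
$\Psi_tx\in\Gamma(T^nu)$, and $t/n(t)$ has a finite positive limit as
$t\to\infty$. So there are $p$ and $\gamma>0$ such that, for all $t>p$, we have
$t\ge\gamma n(t)$ and \eqref{eq:clean} holds for $n=n(t)$.

If $t>p$ and $f(\Psi_tx)\in B(z,r)$, then $D_{n(t)}<r$, and \eqref{eq:clean} gives
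$n(t)>c(z,4r)^{-K/(K+1)}$. Consequently
\[
\tau(x,r,p)\ge\gamma\,c(z,4r)^{-K/(K+1)}\qquad\text{for every }r>0 .
\]
Taking logarithms and letting $r\to0$, we obtain
\[
\underline R^{\Psi,f}_\star(x)\ge\frac K{K+1}\,\underline d^{f,g}_\mu(x)
\qquad\text{and}\qquad
\overline R^{\Psi,f}_\star(x)\ge\frac K{K+1}\,\overline d^{f,g}_\mu(x).
\]
Letting $K\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ano} D.~V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of
negative curvature}, Proc. Steklov Inst. Math., 90 (1967).

\bibitem{BS00} L.~Barreira and B.~Saussol, \emph{Multifractal analysis of
hyperbolic flows}, Comm. Math. Phys., 214 (2000), pp.~339--371.

\bibitem{BS01} L.~Barreira and B.~Saussol, \emph{Hausdorff dimension of measures
via Poincar\'e recurrence}, Comm. Math. Phys., 219 (2001), pp.~443--463.

\bibitem{Bos} M.~D. Boshernitzan, \emph{Quantitative recurrence results}, Invent.
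Math., 113 (1993), pp.~617--631.

\bibitem{Bow73} R.~Bowen, \emph{Symbolic dynamics for hyperbolic flows}, Amer. J.
Math., 95 (1973), pp.~429--460.

\bibitem{Bow75} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of
Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows},
Invent. Math., 29 (1975), pp.~181--202.

\bibitem{KKP} M.~Kirsebom, P.~Kunde and T.~Persson, \emph{On shrinking targets and
self-returning points}, arXiv:2003.01361.

\bibitem{Per} T.~Persson, \emph{A strong Borel--Cantelli lemma for recurrence},
arXiv:2202.07344.

\bibitem{PS} T.~Persson and A.~Rodriguez Sponheimer, \emph{Strong Borel--Cantelli
lemmas for recurrence}, arXiv:2502.04272.

\bibitem{Spo} A.~Rodriguez Sponheimer, \emph{A recurrence-type strong
Borel--Cantelli lemma for Axiom A diffeomorphisms}, arXiv:2307.12928.

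\bibitem{Rou} J.~Rousseau, \emph{Recurrence rates for observations of flows},
arXiv:1101.5332.

\bibitem{RS} J.~Rousseau and B.~Saussol, \emph{Poincar\'e recurrence for
observations}, Trans. Amer. Math. Soc., 362 (2010), pp.~5845--5859.

\bibitem{Sau} B.~Saussol, \emph{Recurrence rate in rapidly mixing dynamical
systems}, Discrete Contin. Dyn. Syst., 15 (2006), pp.~259--267.

\bibitem{Sma} S.~Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math.
Soc., 73 (1967), pp.~747--817.

\end{thebibliography}

\end{document}
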